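\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\Leb}{\mathbf{L}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\BB}{\mathcal{B}}

\begin{document}

\title[A short proof of Schur's test for mixed norms]
      {A short proof of Schur's test\\ for mixed-norm Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holighaus and Voigtlaender showed that four integrability conditions on a kernel
make its integral operator bounded on every mixed-norm space $\Leb^{p,q}$,
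$1\le p,q\le\infty$, and that the conditions are necessary for non-negative kernels.
We give a short elementary proof of both statements, for arbitrary $\sigma$-finite
measures. Sufficiency follows for all exponents at once from one explicit
factorization and H\"older's inequality. Necessity is reduced, by averaging the kernel,
to choosing largest entries in a finite array. No interpolation theorem, duality
theorem or measurable selection is used.

As an application, we obtain a short proof of the same authors' embedding theorem for
spaces compatible with the kernel modules $\BB_m$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\mu)$ and $(Y,\nu)$ be $\sigma$-finite measure spaces. A measurable kernel $K$
on $X\times Y$ acts on functions by
\[
  \Phi_K f(x):=\int_Y K(x,y)\,f(y)\,d\nu(y),
\]
and a Schur-type test bounds this operator in terms of integrals of $|K|$.

\subsection{The classical test and its mixed-norm version}

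The classical test, which goes back to \cite{Schur}, asks that the integrals of $|K|$
in $x$ and in $y$ be essentially bounded. Its conclusion is that $\Phi_K$ is bounded
on each $\Leb^p$. Now suppose that
\[
  (X,\mu)=(X_1\times X_2,\mu_1\otimes\mu_2),
  \qquad
  (Y,\nu)=(Y_1\times Y_2,\nu_1\otimes\nu_2),
\]
with $\sigma$-finite factors and product $\sigma$-algebras. This is our setting
throughout. The spaces $\Leb^{p,q}$ of Benedek and Panzone \cite{BP} are given by
the norms
\[
  \|f\|_{\Leb^{p,q}(\nu)}
  :=\big\|\,y_2\mapsto\|f(\bullet,y_2)\|_{\Leb^p(\nu_1)}\big\|_{\Leb^q(\nu_2)},
  \qquad p,q\in[1,\infty].
\]
The main theorem of Holighaus and Voigtlaender \cite[Theorems~2.1--2.3]{HV} adds two
conditions to the classical ones. The four conditions together imply boundedness on
all $\Leb^{p,q}$, and for $K\ge0$ they are equivalent to it.

\subsection{Our contribution}

We prove this theorem in full, with the following simplifications.
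\begin{itemize}
\item In \cite[Section~4.1]{HV}, sufficiency is proved by splitting the range $p\le q$
  into five cases and then reaching $p>q$ through the duality theorem for mixed norms.
  We treat all exponents by one computation, which also replaces the maximum of the
  Schur constants by a geometric mean.

\item The hardest part of the original proof is necessity. A bound on $\Phi_K f$ holds
  only outside a null set depending on $f$, whereas the best test function $f$ depends
  on the point. In \cite[Lemma~4.6 and Appendix~B]{HV} this is resolved by constructing
  a countable norming family, using countably generated $\sigma$-algebras, two
  separability arguments and a measurable choice of maximizers. We need no such family.
  After the kernel is averaged over a finite grid, a single explicit pair of test
  functions is optimal, and Fatou's lemma leads back to the original kernel.

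\item Applied to a one-point space $X$, the test leads to a brief proof of the other
  principal result of \cite{HV}, the embedding theorem \cite[Theorem~2.9]{HV}.
  One separation argument in Hilbert space takes the place of \cite[Appendix~A]{HV}.
\end{itemize}
The proof of the test itself uses only Tonelli's theorem, H\"older's inequality,
Fatou's lemma and approximation in $\Leb^1$ by step functions.

\subsection{Related work}

The closest work is \cite{HV}, to which the conditions and the theorems are due.
Our sufficiency proof is an instance of Calder\'on's idea \cite{Cal} of interpolating
positive operators by writing functions as geometric means. This construction was
developed by Lozanovskii \cite{Loz}, and for mixed norms by Bukhvalov \cite{Buk} and
Maligranda \cite{Mal}. Here the factors can simply be written down, so no result of
that theory is needed. One could instead pass from the endpoint bounds to general
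exponents by the mixed-norm Riesz--Thorin theorem \cite[Section~7]{BP}, as is done for
a particular kernel in \cite[Example~D.2]{HV}. That route moves the work into a complex
interpolation theorem and does not address necessity. Another short argument combines
Minkowski's inequality with the classical test in each variable; see
\cite[Lemma~3.8]{RS} for an Orlicz version. It needs a strictly stronger hypothesis
(Remark~\ref{rem:iterated}).

For unmixed spaces, kernel formulas for the norms of operators from $\Leb^1$ or into
$\Leb^\infty$ are well known; see \cite[Proposition~6]{BGS}. For general function spaces
such questions belong to the theory of generalized Carleman operators \cite{Schep}.
Averaging over finite partitions is a standard device of measure theory. The K\"othe
duality between sums and intersections is classical as well (see \cite{MS} and its
references), and we give a direct proof of the case that we use.

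\subsection{Structure of the paper}

Section~\ref{sec:results} contains the statements. The test is proved in
Section~\ref{sec:proof}. Section~\ref{sec:compatible} treats the application and plays
no role in that proof.

\section{Schur's test for mixed-norm Lebesgue spaces}\label{sec:results}

All functions are assumed measurable, and we use the conventions $0\cdot\infty=0$ and
$0^0=1$. For a kernel $K$ with values in $\CC$ or in $[0,\infty]$, write $x=(x_1,x_2)$,
$y=(y_1,y_2)$ and
\[
  k_3(x_2,y_2):=\esssup_{y_1}\int_{X_1}|K(x,y)|\,d\mu_1(x_1),
  \qquad
  k_4(x_2,y_2):=\esssup_{x_1}\int_{Y_1}|K(x,y)|\,d\nu_1(y_1).
\]
We list the four constants of \cite{HV}, each next to the space that it controls:
\begin{align*}
  C_1(K)&:=\esssup_{x}\int_Y|K(x,y)|\,d\nu(y),
     & \E_1&:=\Leb^{\infty,\infty}=\Leb^\infty,\\
  C_2(K)&:=\esssup_{y}\int_X|K(x,y)|\,d\mu(x),
     & \E_2&:=\Leb^{1,1}=\Leb^1,\\
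  C_3(K)&:=\esssup_{x_2}\int_{Y_2}k_3(x_2,y_2)\,d\nu_2(y_2),
     & \E_3&:=\Leb^{1,\infty},\\
  C_4(K)&:=\esssup_{y_2}\int_{X_2}k_4(x_2,y_2)\,d\mu_2(x_2),
     & \E_4&:=\Leb^{\infty,1}.
\end{align*}

\begin{theorem}[Sufficiency]\label{thm:suff}
Let $p,q\in[1,\infty]$. Put
\[
  \theta_1:=1-\max\{\tfrac1p,\tfrac1q\},\quad
  \theta_2:=\min\{\tfrac1p,\tfrac1q\},\quad
  \theta_3:=(\tfrac1p-\tfrac1q)_+,\quad
  \theta_4:=(\tfrac1q-\tfrac1p)_+,
\]
and $I:=\{i:\theta_i>0\}$. Suppose that $C_i(K)<\infty$ for $i\in I$. Then for every
$f\in\Leb^{p,q}(\nu)$ the integral $\Phi_Kf(x)$ converges absolutely for almost
every $x$, and
\[
  \|\Phi_Kf\|_{\Leb^{p,q}(\mu)}
  \le\Big(\prod_{i\in I}C_i(K)^{\theta_i}\Big)\,\|f\|_{\Leb^{p,q}(\nu)}.
\]
\end{theorem}

The exponents satisfy
\begin{equation}\label{eq:theta}
  \theta_1+\theta_2+\theta_3+\theta_4=1,\qquad
  \theta_2+\theta_3=\tfrac1p,\qquad
  \theta_2+\theta_4=\tfrac1q .
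\end{equation}
Thus the product is at most $\max\{C_1,C_2,C_3\}$ when $p\le q$, and at most
$\max\{C_1,C_2,C_4\}$ when $p\ge q$. These are the bounds of \cite[Theorem~2.1]{HV}.
The converse is \cite[Theorem~2.2]{HV}:

\begin{theorem}[Necessity]\label{thm:nec}
Let $K:X\times Y\to[0,\infty]$ and $i\in\{1,2,3,4\}$. If $\Phi_K$ is a well-defined
bounded operator from $\E_i(\nu)$ to $\E_i(\mu)$, then its norm equals $C_i(K)$.
\end{theorem}

We prove these theorems in Sections~\ref{sub:suff} and~\ref{sub:nec}.

\begin{rem*}
For a weight $w$, that is, a function with values in $(0,\infty)$, let $\mathbf A_w$
denote the space normed by $\|wf\|_{\mathbf A}$. Given weights $v$ on $X$ and $w$ on $Y$,
put $K_{v,w}(x,y):=v(x)K(x,y)/w(y)$. Then $v\,\Phi_Kf=\Phi_{K_{v,w}}(wf)$. Hence both
theorems hold for $\Phi_K:\Leb^{p,q}_w(\nu)\to\Leb^{p,q}_v(\mu)$ with the constants
$C_i(K_{v,w})$, which gives the weighted test \cite[Theorem~2.3]{HV}.
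\end{rem*}

\subsection{Consequences for the kernel modules $\BB_m$}

With $k:=\max\{k_3,k_4\}$, the norm of \cite[Definition~2.4]{HV} can be written as
\[
  \|K\|_{\BB}:=\max\Big\{\esssup_{x_2}\int_{Y_2}k\,d\nu_2,\
                         \esssup_{y_2}\int_{X_2}k\,d\mu_2\Big\}.
\]
For a weight $m$ on $X\times Y$, the module $\BB_m$ consists of the complex kernels with
$\|mK\|_\BB<\infty$.

\begin{remark}\label{rem:iterated}
Applying the classical test once in each variable bounds $\Phi_K$ by $\|K\|_\BB$, but
this does not yield Theorem~\ref{thm:suff}. Let $X_2$ and $Y_1$ be points of mass one,
$X_1=(0,1]$ with Lebesgue measure, and $Y_2=\{1,2,\dots\}$ with counting measure.
The kernel $K(x_1,n)=\one_{(2^{-n},2^{1-n}]}(x_1)$ has $C_i(K)\le1$ for all $i$,
whereas $k_4\equiv1$ and so $\|K\|_\BB=\infty$.
\end{remark}

Let $\GG:=\bigcap_i\E_i$ and $\HH:=\sum_i\E_i$, with
\[
  \|g\|_\GG:=\max_i\|g\|_{\E_i},
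  \qquad
  \|f\|_\HH:=\inf\Big\{\sum_i\|f_i\|_{\E_i}: f=f_1+f_2+f_3+f_4\Big\}.
\]
The next identity appears in \cite[Theorem~6.3]{HV} up to a factor $16$ in each direction.

\begin{theorem}\label{thm:dual}
Every $f:Y\to\CC$ satisfies
\[
  \|f\|_\HH=\sup\Big\{\int_Y|f|\,g\,d\nu: g\ge0,\ \|g\|_\GG\le1\Big\}\in[0,\infty].
\]
This quantity is finite if and only if $fg$ is integrable for each $g\in\GG$.
\end{theorem}

A normed space $\mathbf A$ of functions, identified when equal almost everywhere, is
\emph{solid} if $f\in\mathbf A$ and $|g|\le|f|$ imply $g\in\mathbf A$ and
$\|g\|_{\mathbf A}\le\|f\|_{\mathbf A}$. The embedding theorem
\cite[Theorem~2.9]{HV} is the following statement.

\begin{theorem}\label{thm:embed}
Let $\mathbf A$ and $\mathbf B$ be solid Banach function spaces on $Y$ and $X$,
respectively. Let $m,v,w$ be weights with $m(x,y)\le C\,v(x)\,w(y)$ for a constant $C$.
\begin{enumerate}
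\item If $\mathbf A\ne\{0\}$ and $\Phi_K$ maps $\mathbf A$ into $\mathbf B$ for every
  $K\in\BB_m$, then $\GG_v(\mu)\hookrightarrow\mathbf B$.
\item If $\mu(X)>0$ and $\Phi_Kf<\infty$ almost everywhere whenever $0\le K\in\BB_m$ and
  $0\le f\in\mathbf A$, then $\mathbf A\hookrightarrow\HH_{1/w}(\nu)$.
\end{enumerate}
\end{theorem}

\section{Proving the mixed-norm test}\label{sec:proof}

Two routine consequences of Tonelli's theorem will be used freely. First, partial
essential suprema of a non-negative function $G$ are measurable, because for $c\ge0$
we have $\esssup_zG(u,z)>c$ exactly when the section $\{z:G(u,z)>c\}$ has positive
measure. Second, the mixed norms and the constants $C_i$ are unaffected by changes on
null sets, and a function of finite mixed norm is finite almost everywhere.

\subsection{Sufficiency of the Schur conditions}\label{sub:suff}

We use H\"older's inequality in the form
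\begin{equation}\label{eq:holder}
  \Big\|\prod_{i\in I}g_i^{\theta_i}\Big\|_{\Leb^r}
  \le\prod_{i\in I}\|g_i\|_{\Leb^{r_i}}^{\theta_i}
  \qquad\text{for } g_i\ge0,\quad r_i\in[1,\infty],\quad
  \frac1r=\sum_{i\in I}\frac{\theta_i}{r_i}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
Both assertions follow from the norm estimate for $\Phi_{|K|}|f|$. So let $K,f\ge0$ and
$\|f\|_{\Leb^{p,q}}\le1$.

\medskip\noindent
\textbf{Step 1} \emph{(The four endpoints).} We claim that
\begin{equation}\label{eq:corner}
  \|\Phi_Kh\|_{\E_i}\le C_i(K)
  \qquad\text{whenever } h\ge0 \text{ and } \|h\|_{\E_i}\le1 .
\end{equation}
This is immediate for $i=1$, and follows from Tonelli's theorem for $i=2$. For each
$x_2$, Tonelli's theorem also gives
\begin{align*}
  \|\Phi_Kh(\bullet,x_2)\|_{\Leb^1}
    &\le\int_{Y_2}k_3(x_2,y_2)\,\|h(\bullet,y_2)\|_{\Leb^1}\,d\nu_2(y_2),\\
  \|\Phi_Kh(\bullet,x_2)\|_{\Leb^\infty}
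    &\le\int_{Y_2}k_4(x_2,y_2)\,\|h(\bullet,y_2)\|_{\Leb^\infty}\,d\nu_2(y_2).
\end{align*}
In the second line we used that $\int K\,d\nu_1\le k_4$ for almost every pair
$(x_1,y_2)$. Taking the essential supremum of the first line over $x_2$ proves the case
$i=3$. Integrating the second line proves the case $i=4$.

\medskip\noindent
\textbf{Step 2} \emph{(Factorization).} Put $F(y_2):=\|f(\bullet,y_2)\|_{\Leb^p}$ and
\[
  a(y):=\big(f(y)/F(y_2)\big)^p,\qquad b(y_2):=F(y_2)^q .
\]
Here $a$ and $b$ are set to $0$ where $F\in\{0,\infty\}$. If $p=\infty$ we take
$a:\equiv0$ instead, and if $q=\infty$ we take $b:\equiv0$. In all cases
$\int a\,d\nu_1\le1$, $\int b\,d\nu_2\le1$, and $f\le a^{1/p}b^{1/q}$ almost everywhere
(recall that $0^0=1$). Hence the functions
\[
  f_1:=1,\qquad f_2:=ab,\qquad f_3:=a,\qquad f_4:=b
\]
on $Y$ satisfy $\|f_i\|_{\E_i}\le1$, and \eqref{eq:theta} gives
$f\le\prod_{i\in I}f_i^{\theta_i}$ almost everywhere.

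Apply \eqref{eq:holder} first for the measure $K(x,y)\,d\nu(y)$ with all $r_i=1$, then
in the variable $x_1$, and then in $x_2$. The exponents match by the three identities
in \eqref{eq:theta}. Together with \eqref{eq:corner}, this yields
\[
  \|\Phi_Kf\|_{\Leb^{p,q}}
  \le\Big\|\prod_{i\in I}(\Phi_Kf_i)^{\theta_i}\Big\|_{\Leb^{p,q}}
  \le\prod_{i\in I}\|\Phi_Kf_i\|_{\E_i}^{\theta_i}
  \le\prod_{i\in I}C_i(K)^{\theta_i}. \qedhere
\]
\end{proof}

\subsection{Necessity of the Schur conditions}\label{sub:nec}

Fatou's inequality holds for essential suprema as well as for integrals. Applying it in
one variable after another shows that, for non-negative kernels,
\begin{equation}\label{eq:fatou}
  K_n\to K \text{ almost everywhere}
  \quad\Longrightarrow\quad
  C_3(K)\le\liminf_{n\to\infty}C_3(K_n).
\end{equation}
The same holds for the norms of the spaces $\E_i$.

By a \emph{step function} we mean a finite linear combination of indicators of rectangles
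$A_1\times A_2\times B_1\times B_2\subset X\times Y$ whose four sides have finite measure.
Step functions are dense in $\Leb^1(\mu\otimes\nu)$. Indeed, inside one such rectangle,
the sets whose indicators can be approximated form a Dynkin system containing all
subrectangles, and an increasing sequence of such rectangles exhausts $X\times Y$.

\begin{lemma}\label{lem:grid}
Let $K:X\times Y\to[0,\infty]$ and $N\in[0,\infty)$. Suppose that
\[
  \int_X\int_YK(x,y)\,f(y)\,g(x)\,d\nu(y)\,d\mu(x)\le N
\]
for all $f,g\ge0$ with $\|f\|_{\Leb^{1,\infty}(\nu)}\le1$ and
$\|g\|_{\Leb^{\infty,1}(\mu)}\le1$. Then $C_3(K)\le N$.
\end{lemma}

\begin{proof}
\textbf{Step 1} \emph{(Averaging).}
By $\sigma$-finiteness, $K$ is an increasing limit of non-negative integrable kernels,
and these inherit the hypothesis. By \eqref{eq:fatou}, we may therefore assume that $K$
is integrable.

A \emph{grid} is a choice, in each of $X_1,X_2,Y_1,Y_2$, of finitely many disjoint sets
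of finite positive measure, called \emph{cells}. Given a grid, let $PK$ equal the mean
of $K$ on each product of four cells, and zero elsewhere. The map $P$ is a linear
contraction on $\Leb^1(\mu\otimes\nu)$. Every step function $S$ satisfies $PS=S$ almost
everywhere for some grid: cut the sides of its rectangles into disjoint pieces and
discard the null pieces. For that grid,
\[
  \|K-PK\|_{\Leb^1}\le\|K-S\|_{\Leb^1}+\|P(S-K)\|_{\Leb^1}\le2\,\|K-S\|_{\Leb^1}.
\]
Hence there are grids with $P_nK\to K$ in $\Leb^1$ and, along a subsequence, almost
everywhere. By \eqref{eq:fatou}, it suffices to prove $C_3(PK)\le N$ for every grid.

\medskip\noindent
\textbf{Step 2} \emph{(The finite problem).}
We may assume that each factor has a cell, since otherwise $PK=0$. Let $U$ be the union
of the cells of $X_1$, and let $A$, $D$, $B$ run through the cells of $X_2$, $Y_1$, $Y_2$.
The function $\int PK\,d\mu_1$ has the constant value
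\[
  H(A,D,B):=\frac1{\mu_2(A)\,\nu_1(D)\,\nu_2(B)}
            \int_{U\times A\times D\times B}K\,d(\mu\otimes\nu)
\]
on $A\times D\times B$, and vanishes outside these sets. Therefore
\[
  C_3(PK)=\max_A\sum_B\nu_2(B)\,\max_DH(A,D,B).
\]
Fix a maximizing cell $A$ and then, for each $B$, a maximizing cell $D_B$. The functions
\[
  g:=\frac{\one_{U\times A}}{\mu_2(A)}
  \qquad\text{and}\qquad
  f:=\sum_B\frac{\one_{D_B\times B}}{\nu_1(D_B)}
\]
satisfy $\|g\|_{\Leb^{\infty,1}}=\|f\|_{\Leb^{1,\infty}}=1$, and
\[
  C_3(PK)=\sum_B\nu_2(B)\,H(A,D_B,B)
  =\int_X\int_YK(x,y)\,f(y)\,g(x)\,d\nu(y)\,d\mu(x)\le N. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Let $N$ be the operator norm. By \eqref{eq:corner}, only $C_i(K)\le N$ needs proof.

For $i=1$, we have $C_1(K)=\|\Phi_K1\|_{\Leb^\infty}\le N$.

For $i=2$, each $B\subset Y$ of finite measure satisfies
$\int_B\int_XK\,d\mu\,d\nu=\|\Phi_K\one_B\|_{\Leb^1}\le N\,\nu(B)$. As $\nu$ is
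$\sigma$-finite, it follows that $\int_XK\,d\mu\le N$ almost everywhere.

For $i=3$, the elementary bound
$\int_X|\varphi\psi|\,d\mu\le\|\varphi\|_{\Leb^{1,\infty}}\|\psi\|_{\Leb^{\infty,1}}$
shows that $K$ satisfies the hypothesis of Lemma~\ref{lem:grid}.

For $i=4$, the same bound and Tonelli's theorem show that $K^T(y,x):=K(x,y)$ satisfies
that hypothesis, with $X$ and $Y$ interchanged. Thus $C_4(K)=C_3(K^T)\le N$.
\end{proof}

\section{Application: Spaces compatible with the kernel modules $\BB_m$}
\label{sec:compatible}

\subsection{A dual description of the sum space}

Let $X_1$ and $X_2$ be points of mass one, and let $K(x,y)=g(y)\ge0$. The constants
$C_1,\dots,C_4$ are then the norms of $g$ in $\Leb^1$, $\Leb^\infty$, $\Leb^{\infty,1}$
and $\Leb^{1,\infty}$. So Theorem~\ref{thm:nec} and \eqref{eq:corner} give
\begin{equation}\label{eq:onepoint}
  \|g\|_\GG=\max_i\ \sup\Big\{\int_Yg\,h\,d\nu: h\ge0,\ \|h\|_{\E_i}\le1\Big\}
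  \in[0,\infty].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Multiplying by a function of modulus one, we may assume $f\ge0$. Let $M$ be the supremum
in the theorem. By \eqref{eq:onepoint}, $M\le\|f\|_\HH$. If $M=0$, then $f=0$ almost
everywhere, since $\GG$ contains the indicators of all rectangles with sides of finite
measure. For the reverse inequality we may thus assume $0<M<\infty$.

Choose a weight $\omega$ such that $f$ lies in the real Hilbert space
$V:=\Leb^2(\omega\,d\nu)$, and put
\[
  Q:=\Big\{(h_i)\in V^4: h_i\ge0,\ \sum_i\|h_i\|_{\E_i}\le M\Big\},
  \qquad
  \Sigma:=\Big\{\sum_ih_i:(h_i)\in Q\Big\}.
\]
It suffices to show $f\in\Sigma$. The set $Q$ is convex, and it is closed by Fatou's
inequality for the $\E_i$, so it is weakly closed. The convex set $\Sigma$ is closed as
well. Indeed, if a sequence of sums converges in $V$, then the summands are bounded in
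$V$ because they are non-negative, so a subsequence of the quadruples has a weak limit
in $Q$.

Suppose $f\notin\Sigma$. Then there are $\gamma\in V$ and a real number $c$ with
$\langle h,\gamma\rangle_V\le c<\langle f,\gamma\rangle_V$ for all $h\in\Sigma$.
Since $\Sigma$ is stable under multiplication by $\one_{\{\gamma>0\}}$, the function
$g:=\omega\gamma_+$ satisfies
\[
  \int_Yg\,h\,d\nu\le c<\int_Yg\,f\,d\nu\qquad\text{for all }h\in\Sigma .
\]
By truncation, any $h\ge0$ with $\|h\|_{\E_i}\le M$ for some $i$ is an increasing limit
of elements of $\Sigma$. Hence \eqref{eq:onepoint} gives $M\|g\|_\GG\le c$. The definition
of $M$ now yields $\int gf\,d\nu\le M\|g\|_\GG\le c$, a contradiction.
Thus $\|f\|_\HH=M$.

If $M<\infty$, then $fg$ is integrable for every $g\in\GG$. If $M=\infty$, choose
$g_n\ge0$ with $\|g_n\|_\GG\le1$ and $\int fg_n\,d\nu\ge2^n$. Then $g:=\sum_n2^{-n}g_n$
lies in $\GG$ by Fatou's inequality, and $\int fg\,d\nu=\infty$.
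\end{proof}

\begin{rem*}
The formula shows that $\|\bullet\|_\HH$ is a solid norm. By monotone convergence, it also
shows that this norm has the Fatou property, a point left undecided in the remark after
\cite[Proposition~A.7]{HV}.
\end{rem*}

\subsection{The two embeddings}

As in \cite[Section~6]{HV}, we test the hypotheses on kernels of rank one.

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
For $\varphi\in\GG(\mu)$ and $\psi\in\GG(\nu)$, the kernel
$(\varphi\otimes\psi)(x,y):=\varphi(x)\psi(y)$ has
\[
  k_3=\|\varphi(\bullet,x_2)\|_{\Leb^1}\,\|\psi(\bullet,y_2)\|_{\Leb^\infty},
  \qquad
  k_4=\|\varphi(\bullet,x_2)\|_{\Leb^\infty}\,\|\psi(\bullet,y_2)\|_{\Leb^1}.
\]
All four factors lie in $\Leb^1\cap\Leb^\infty$, so $\|\varphi\otimes\psi\|_\BB<\infty$.
Consequently $\varphi\otimes\psi\in\BB_m$ whenever $\varphi\in\GG_v(\mu)$ and
$\psi\in\GG_w(\nu)$. These two spaces contain strictly positive functions $\varphi_0$ and
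$\psi_0$: multiply strictly positive, bounded, integrable functions on the two factors,
and divide by the weight.

\medskip\noindent
\textbf{Ad (1):}
Take $0\ne f_0\in\mathbf A$ and put $f:=\min\{|f_0|,w\}\in\mathbf A$. Then
$c:=\int\psi_0f\,d\nu\in(0,\infty)$. Each $\varphi\in\GG_v(\mu)$ satisfies
$\varphi=c^{-1}\Phi_{\varphi\otimes\psi_0}f\in\mathbf B$.

\medskip\noindent
\textbf{Ad (2):}
Let $f\in\mathbf A$ and $g\in\GG(\nu)$. For $K:=\varphi_0\otimes(|g|/w)$, the function
$\Phi_K|f|=\varphi_0\cdot\int|fg|/w\,d\nu$ is finite at some point, so $fg/w$ is
integrable. Theorem~\ref{thm:dual} gives $f/w\in\HH$.

\medskip
It remains to recall why an inclusion $\mathbf S\subset\mathbf T$ of solid spaces with
$\mathbf S$ complete is bounded. Otherwise there are $f_n\ge0$ with
$\|f_n\|_{\mathbf S}\le2^{-n}$ and $\|f_n\|_{\mathbf T}\ge n$. Let $f$ be the limit in
$\mathbf S$ of $s_j:=f_1+\dots+f_j$. Since $(f_n-|f|)_+\le|s_j-f|$ for all $j\ge n$, we
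have $f_n\le|f|$ almost everywhere. So $\|f\|_{\mathbf T}\ge n$ for every $n$, which is
impossible.
\end{proof}

\end{document}
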